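\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}

\newcommand{\kk}{\Bbbk}
\def\o{\otimes}
\def\b{\beta}
\def\fm{\mathfrak{m}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ann{\operatorname{Ann}}
\def\irr{\operatorname{Irr}}
\def\stab{\operatorname{stab}}

\begin{document}
\title{On the pointedness of Hopf algebras of dimension $p^2$ for $p\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field and $p\le 5$ a prime. Ng and Wang proved that every Hopf algebra of dimension $p^2$ over $\kk$ is pointed when $\kk$ has characteristic $p$. We give a short proof by counting dimensions of projective modules. It uses no classification theorem and is valid in every characteristic. We also shorten the proof of their theorem on $p^n$-dimensional Hopf algebras with $p^{n-1}$ group-like elements.
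\end{abstract}

\maketitle

\section{Introduction}
Hopf algebras of prime power dimension are a natural testing ground for the classification of finite-dimensional Hopf algebras. Let $\kk$ be an algebraically closed field, and fix a prime $p$. In characteristic zero, Zhu \cite{Zhu} showed that a Hopf algebra of dimension $p$ is a group algebra. By theorems of Masuoka \cite{Mas} and Ng \cite{Ng02}, one of dimension $p^2$ is a group algebra or a Taft algebra. Dimensions $25$ and $49$ had been settled earlier by Andruskiewitsch and Natale \cite{AN}.

In characteristic $p$, the Hopf algebras of dimension $p$ were determined by Ng and Wang \cite{NW19}; for the other characteristics, see the recent work of Guo, Li and Lu \cite{GLL}. The \emph{pointed} Hopf algebras of dimension $p^2$ were listed by L.~Wang and X.~Wang \cite{WW}. In characteristic $p$, their list has exactly one member which is neither commutative nor cocommutative. This is the Radford algebra $R(p)$ of \cite{Rad77}, with generators $g,x$ satisfying
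\begin{gather*}
g^p=1,\qquad x^p=x,\qquad gx-xg=g^2-g,\\
\Delta(g)=g\o g,\qquad \Delta(x)=x\o 1+g\o x.
\end{gather*}
The paper \cite{NW} of Ng and Wang is built around the following two questions, in which ${\rm char}(\kk)=p$.

\begin{introques}\label{QA}
If a Hopf algebra of dimension $p^2$ is neither commutative nor cocommutative, is it isomorphic to $R(p)$?
\end{introques}

\begin{introques}\label{QB}
Are all Hopf algebras of dimension $p^2$ pointed?
\end{introques}

Ng and Wang answered both questions affirmatively for $p\le 5$ \cite[Thms. 5.4, 5.5]{NW}. They first prove that $H$ or $H^*$ is pointed. This step combines their theorem on Hopf algebras with many group-like elements, a study of primitive elements, trace formulas for the antipode, an analysis of quotients of $\mathcal O_q(SL_2)$, the classification in dimension $p$, and a consequence of the lifting theorem of Etingof and Gelaki \cite{EG98}. They then use the list in \cite{WW} to conclude that $H$ itself is pointed.

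In this paper, we prove their result without any of these ingredients and with no assumption on the characteristic (Theorem \ref{t:main}). Besides the formal properties of tensor products, we need only the Frobenius property and the Nichols--Zoeller theorem. The main observation is that, if $H$ has simple modules of dimension greater than $1$, then the greatest common divisor of the dimensions of their projective covers divides $p^2$. This reduces the problem at once to $p=5$ and $G(H^*)$ trivial. We finish by asking in which of these covers the trivial module occurs. The count never involves the $H^*$-modules, so it applies to $H$ and to $H^*$ separately, and this is why the list in \cite{WW} is not needed for pointedness. We make no claim for $p\ge 7$.

Counting with projective covers, and in particular the use of $V^*\o P(V)$, goes back to Etingof and Gelaki \cite[Prop. 2.1]{EG04}. Divisibility arguments of the above kind appear in \cite[Prop. 3.6]{Ng08}, \cite[Lem. 2.3]{NW19} and \cite[Lem. 5.1]{NW}, where they exclude Hopf algebras with very few simple modules. The greatest common divisor of the dimensions of all projective modules is studied by Etingof in \cite{Et}. Lower bounds obtained from tops and socles are also used in \cite{EG04,Et,NW}. Our contribution is to show that these elementary tools suffice for the whole theorem.

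Section 2 collects the background. In Section 3 we give a shorter proof of the theorem on many group-like elements \cite[Thm. 3.4]{NW}, which holds for all $p$. The main theorem is proved in Section 4, which does not depend on Section 3.

\section{Preliminaries and background}
Throughout, $H$ is a finite-dimensional Hopf algebra with antipode $S$ and counit $\epsilon$ over an algebraically closed field $\kk$. Modules are finite-dimensional left modules. We write $\irr(H)$ for the set of isomorphism classes of simple modules, $P(V)$ for the projective cover of $V\in\irr(H)$, and $[M:V]$ for the multiplicity of $V$ in a composition series of $M$. As a left module,
\begin{equation}\label{eq:reg}
H\cong\bigoplus_{V\in\irr(H)}\dim V\cdot P(V).
\end{equation}
We call $H$ \emph{basic} if all its simple modules are $1$-dimensional. Equivalently, $H^*$ is \emph{pointed}.

The dual $V^*$ of a module $V$ carries the action $(hf)(v)=f(S(h)v)$. The evaluation $V^*\o V\to\kk$ and the coevaluation $\kk\to V\o V^*$ are module maps. We use the following standard facts.
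\begin{enumerate}[label=\rm(F\arabic*)]
\item $H$ is a Frobenius algebra \cite[Thm. 2.1.3]{Mont}.
\item The tensor product of a projective module with any module, in either order, is projective. Moreover,
\[
\Hom_H(V^*\o M,N)\cong\Hom_H(M,V\o N)
\]
for all modules $V,M,N$ \cite[Props. 4.2.12, 2.10.8]{EGNO}.
\item (Nichols--Zoeller \cite{NZ}, \cite[Thm. 3.1.5]{Mont}.) If $B$ is a Hopf subalgebra of a finite-dimensional Hopf algebra $A$, then every subcoalgebra $C\subseteq A$ with $CB\subseteq C$ is a free right $B$-module. In particular, the dimension of a Hopf subalgebra of $A$, and by duality that of a quotient Hopf algebra, divides $\dim A$.
\end{enumerate}

\begin{lem}\label{l:socle}
For $V\in\irr(H)$, the module $P(V)$ is the injective hull of a simple module of dimension $\dim V$. Thus either $P(V)=V$, or every composition series of $P(V)$ has at least two factors, the first and the last of which have dimension $\dim V$.
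\end{lem}
\begin{proof}
By (F1), the left regular module is isomorphic to the linear dual of the right regular module. This dual is $\bigoplus_{W\in\irr(H)}\dim W\cdot E(W)$, where $E(W)$ is the injective hull of $W$. Now compare with \eqref{eq:reg} by the Krull--Schmidt theorem.
\end{proof}

Let $G=G(H^*)$ be the group of algebra maps $H\to\kk$. Its order divides $\dim H$ by (F3). Each $\b\in G$ defines a $1$-dimensional module $\kk_\b$, and $M\o\kk_\b$ is the module $M$ twisted by the algebra automorphism
\[
\sigma_\b(h)=\sum h_1\,\b(h_2)
\]
of $H$. Hence $G$ acts on $\irr(H)$, and $P(V\o\kk_\b)\cong P(V)\o\kk_\b$. In particular, $\dim V$ and $\dim P(V)$ are constant on $G$-orbits. We denote the stabilizer of $V$ by $\stab(V)$. The next lemma is the observation of \cite[Lem. 2.1]{AN}; see also \cite[Prop. 2.5]{EG04}.

\begin{lem}\label{l:stab}
Let $V\in\irr(H)$ and $K=\stab(V)$. The automorphisms $\sigma_\b$, $\b\in K$, make $H/\Ann(V)=\End_\kk(V)$ a free $\kk[K]$-module. In particular, $|K|$ divides $(\dim V)^2$.
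\end{lem}
\begin{proof}
For $\b\in K$, the map $\sigma_\b$ preserves $\Ann(V)$, and its transpose is right multiplication by $\b$ on $H^*$. So the subcoalgebra $C=(H/\Ann(V))^*$ of $H^*$ satisfies $C\,\kk[K]\subseteq C$. By (F3), $C$ is free over $\kk[K]$, and hence so is its dual.
\end{proof}

\section{Hopf algebras of dimension $p^n$ with many group-like elements}
In this section, ${\rm char}(\kk)=p$ and $\dim H=p^n$ with $n\ge 1$. We keep the strategy of \cite[Sec. 3]{NW} and shorten it in two places. First, the following case of \cite[Lem. 3.2]{NW} requires no Hopf module structure on $V$.

\begin{lem}\label{l:divide}
For $V\in\irr(H)$, the order of $K=\stab(V)$ divides $\dim V$.
\end{lem}
\begin{proof}
By the Skolem--Noether theorem, the action of the $p$-group $K$ on $\End_\kk(V)$ comes from a projective representation of $K$ on $V$. The group $H^2(K,\kk^\times)$ is trivial, since it is killed by $|K|$ while the $|K|$th power map is an automorphism of $\kk^\times$. So this projective representation lifts to a $\kk[K]$-module $W$, and $W\o W^*\cong\End_\kk(V)$ is free by Lemma \ref{l:stab}. Coevaluation and evaluation exhibit $W$ as a direct summand of $W\o W^*\o W$. Thus $W$ is projective over the local algebra $\kk[K]$, and hence free.
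\end{proof}

The next lemma is \cite[Lem. 3.3(ii)]{NW} with the tensor factors interchanged. We include its proof, which derives from \cite{Lor} and \cite[Lem. 2.11]{EG04}. Recall that $S^{4\dim H}=\id$, by Radford's formula for $S^4$ \cite{Rad76} together with (F3).

\begin{lem}\label{l:trace}
Suppose $p$ is odd and $H$ is not semisimple. If $P$ is an indecomposable projective module of odd dimension and $P^{**}\cong P\o\kk_\b$ for some $\b\in G$, then $\dim P\ge p$.
\end{lem}
\begin{proof}
Regard an isomorphism $\phi:P^{**}\to P\o\kk_\b$ as a linear operator on $P$. The module map
\[
\kk\xrightarrow{\ \rm coev\ }P^*\o P^{**}\xrightarrow{\ \id\o\phi\ }P^*\o P\o\kk_\b\xrightarrow{\ {\rm ev}\o\id\ }\kk_\b
\]
is multiplication by $\tr(\phi)$. If it were nonzero, then $\kk$, and hence every module, would be projective by (F2). So $\tr(\phi)=0$.

On $P$ we have $\phi\, h\,\phi^{-1}=\sigma_\b S^{-2}(h)$ for $h\in H$. The automorphisms $\sigma_\b$ and $S^{-2}$ commute, and their orders divide $2p^n$. Hence $\phi^{2p^n}$ lies in the local algebra $\End_H(P)$, and we may rescale $\phi$ to make this power unipotent. The eigenvalues of $\phi$ are then $\pm1$. The difference of their multiplicities is odd, and it is divisible by $p$ because $\tr(\phi)=0$. Therefore $\dim P\ge p$.
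\end{proof}

The second shortcut is to pass to $G$-orbits before letting the double dual act.

\begin{thm}\label{t:many}
Let ${\rm char}(\kk)=p$, and let $H$ be a nonsemisimple Hopf algebra of dimension $p^n$ with $|G(H^*)|=p^{n-1}$. Then $H^*$ is pointed.
\end{thm}
\begin{proof}
By Lemma \ref{l:divide}, the orbit of a simple module with stabilizer $K$ contributes at least $(|G|/|K|)\,|K|^2=p^{n-1}|K|$ to the dimension of \eqref{eq:reg}. If $K$ were nontrivial, this would leave no room for the orbit of $\kk$. So $G$ acts freely, and
\begin{equation}\label{eq:orbits}
p=\sum_{V\in\irr(H)/G}\dim V\cdot\dim P(V).
\end{equation}
We must show that there is only one orbit. Since $P(\kk)\ne\kk$, each term of \eqref{eq:orbits} is at least $2$. This settles $p=2$.

For odd $p$, the double dual permutes the orbits and preserves the terms of \eqref{eq:orbits}. The order of this permutation divides $2p^n$ and there are fewer than $p$ orbits, so its square is the identity. As the sum \eqref{eq:orbits} is odd, some fixed orbit has an odd term. For $V$ in this orbit, Lemma \ref{l:trace} gives $\dim P(V)\ge p$. Hence \eqref{eq:orbits} has no other term.
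\end{proof}

\section{Answer to Questions \ref{QA} and \ref{QB} for $p\le 5$}
From now on, the characteristic of $\kk$ is arbitrary. Suppose $H$ has dimension $p^2$ and is not basic. Let $V_1,\dots,V_r$, with $r\ge 1$, be its simple modules of dimension greater than $1$, and let $V_0=\kk$. Put
\[
P_i=P(V_i),\qquad d_i=\dim V_i,\qquad D_i=\dim P_i.
\]
Then \eqref{eq:reg} gives
\begin{equation}\label{eq:dim}
p^2=|G|\,D_0+\sum_{i=1}^r d_iD_i.
\end{equation}
In particular, $1<d_i<p$ for $i\ge 1$.

\begin{lem}\label{l:gcd}
The group $G$ acts freely on $\{V_1,\dots,V_r\}$, and there are integers $m_{ij}\ge 0$ such that
\begin{equation}\label{eq:key}
d_iD_i=D_0+\sum_{j=1}^r m_{ij}D_j\qquad\text{for }1\le i\le r.
\end{equation}
Moreover, $\gcd(D_1,\dots,D_r)$ divides $p^2$.
\end{lem}
\begin{proof}
By Lemma \ref{l:stab}, the order of the $p$-group $\stab(V_i)$ divides $d_i^2$. As $d_i<p$, this group is trivial. By (F2), the module $V_i^*\o P_i$ is projective, and the multiplicity of $P(\kk_\b)$ as a direct summand of it is
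\[
\dim\Hom_H(V_i^*\o P_i,\kk_\b)=\dim\Hom_H(P_i,V_i\o\kk_\b).
\]
This is $1$ for $\b=\epsilon$ and $0$ otherwise. Taking dimensions gives \eqref{eq:key}. A common divisor of $D_1,\dots,D_r$ therefore divides $D_0$, and so divides $p^2$ by \eqref{eq:dim}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $p\le 5$ be a prime, and let $H$ be a Hopf algebra of dimension $p^2$ over an algebraically closed field of any characteristic. Then both $H$ and $H^*$ are pointed.
\end{thm}
\begin{proof}
Since $H^*$ satisfies the same hypothesis as $H$, it is enough to show that $H$ is basic. Suppose it is not. Then $1<d_1<p$, so $p$ is odd. By Lemma \ref{l:gcd},
\begin{equation}\label{eq:odd}
D_j\text{ is odd for some }j\ge 1.
\end{equation}
For this $j$, either $d_j\ge 3$, or $d_j=2$ and $D_j\ge 5$ by Lemma \ref{l:socle}. In both cases $d_jD_j\ge 9$. The orbit of $V_j$ has $|G|$ elements, so \eqref{eq:dim} gives $p^2>9|G|$. Hence $p=5$ and $G$ is trivial.

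Now $\kk$ is the only $1$-dimensional module, so $P_0$ is its injective hull by Lemma \ref{l:socle}. Thus $[H:\kk]=\dim\Hom_H(H,P_0)=D_0$, which by \eqref{eq:reg} reads
\begin{equation}\label{eq:mult}
D_0=[P_0:\kk]+\sum_{i=1}^r d_i\,[P_i:\kk].
\end{equation}
Let $L=\{i\ge 1\mid [P_i:\kk]>0\}$. We consider two cases.

\smallskip
(i) \emph{Suppose $L$ is empty.} By \eqref{eq:mult}, all composition factors of $P_0$ are trivial. Let $\fm=\ker\epsilon$, and put $I=\fm^s$, where $s\ge 1$ is such that $\fm^s=\fm^{s+1}$. Then $I$ is a Hopf ideal, since $S(I)=I$ and
\[
\Delta(I)=\Delta(\fm^{2s})\subseteq(\fm\o H+H\o\fm)^{2s}\subseteq I\o H+H\o I.
\]
We have $IP_0=0$. For $i\ge 1$ we have $IP_i=P_i$, because $\kk$ is not a quotient of $P_i$. Hence $H/I\cong P_0$, and $D_0$ divides $25$ by (F3). In particular, $\sum_{i\ge 1}d_iD_i=25-D_0$ is a multiple of $4$.

The projective module $V_i\o P_0$ maps onto $V_i$, so it has $P_i$ as a direct summand. All its composition factors are isomorphic to $V_i$, whence $d_i\mid D_i$. Since $d_i\in\{2,3,4\}$ for $i\ge1$, the terms $d_iD_i$ with $d_i\ne 3$ are multiples of $4$, and those with $d_i=3$ add up to $0$, $9$ or $18$. Of these three numbers only $0$ is a multiple of $4$. So $d_i$, and hence $D_i$, is even for every $i\ge 1$. This contradicts \eqref{eq:odd}.

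\smallskip
(ii) \emph{Suppose $L$ is not empty.} Then $P_0\ne\kk$ by \eqref{eq:mult}. Lemma \ref{l:socle} gives $[P_0:\kk]\ge 2$, and $D_i\ge 2d_i+1$ for $i\in L$. By \eqref{eq:mult} and \eqref{eq:dim},
\[
D_0\ge 2+\sum_{i\in L}d_i\qquad\text{and}\qquad 25\ge 2+\sum_{i\in L}2d_i(d_i+1).
\]
A term of the last sum is $12$ if $d_i=2$, and at least $24$ otherwise. So, after renumbering,
\[
L=\{1\},\qquad d_1=2,\qquad D_0\ge 4,\qquad D_1\ge 5.
\]
It follows that $\sum_{i\ge 2}d_iD_i\le 11$. By Lemma \ref{l:socle}, each pair $(d_i,D_i)$ with $i\ge 2$ is $(2,2)$, $(2,4)$ or $(3,3)$, since the pair $(2,5)$ would force $i\in L$. Three possibilities remain.
\begin{itemize}
\item \emph{$r=1$.} Then $D_1\mid 25$ by Lemma \ref{l:gcd}. So $D_1=5$ and $D_0=15>d_1D_1$, contrary to \eqref{eq:key}.

\item \emph{The pair $(3,3)$ occurs.} Then $r=2$ and $D_0+2D_1=16$, so $D_1$ is $5$ or $6$. Since $\gcd(D_1,3)$ divides $25$, we get $D_1=5$ and $D_0=6$. Now \eqref{eq:key} for $i=1$ reads $10=6+5m_{11}+3m_{12}$, which has no solution.

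\item \emph{$r\ge 2$ and $(3,3)$ does not occur.} Then $D_2,\dots,D_r$ are even, and $D_0$ is odd by \eqref{eq:dim}. By parity, \eqref{eq:key} for $i=2$ forces $m_{21}\ge 1$. Thus $8\ge d_2D_2\ge D_0+D_1\ge 9$, which is absurd.
\end{itemize}
Therefore $H$ is basic.
\end{proof}

This answers Question \ref{QB} for $p\le 5$. In characteristic $p$, there are exactly $14$ pointed Hopf algebras of dimension $p^2$ up to isomorphism, and $R(p)$ is the only one which is neither commutative nor cocommutative \cite{WW}. Together with Theorem \ref{t:main}, this recovers the answer of Ng and Wang to Question \ref{QA}.

\begin{cor}
Over an algebraically closed field of characteristic $p\in\{2,3,5\}$, there are exactly $14$ isomorphism classes of Hopf algebras of dimension $p^2$. All of them except that of $R(p)$ are commutative or cocommutative.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AN} N. Andruskiewitsch and S. Natale, \emph{Counting arguments for Hopf algebras of low dimension}, Tsukuba J. Math. \textbf{25} (2001), 187--201.

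\bibitem{Et} P. Etingof, \emph{Frobenius-Perron dimensions of integral $\mathbb Z_+$-rings and applications}, arXiv:1812.06556.

\bibitem{EG98} P. Etingof and S. Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res. Notices (1998), no. 16, 851--864.

\bibitem{EG04} P. Etingof and S. Gelaki, \emph{On Hopf algebras of dimension $pq$}, J. Algebra \textbf{277} (2004), 668--674.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{GLL} X. Guo, Y. Li and W. Lu, \emph{A cyclic trace formula and the classification of Hopf algebras of prime dimension}, arXiv:2612.40999.

\bibitem{Lor} M. Lorenz, \emph{Representations of finite-dimensional Hopf algebras}, J. Algebra \textbf{188} (1997), 476--505.

\bibitem{Mas} A. Masuoka, \emph{The $p^n$ theorem for semisimple Hopf algebras}, Proc. Amer. Math. Soc. \textbf{124} (1996), 735--737.

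\bibitem{Mont} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Ng02} S.-H. Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra \textbf{255} (2002), 182--197.

\bibitem{Ng08} S.-H. Ng, \emph{Hopf algebras of dimension $pq$, II}, J. Algebra \textbf{319} (2008), 2772--2788.

\bibitem{NW19} S.-H. Ng and X. Wang, \emph{Hopf algebras of prime dimension in positive characteristic}, Bull. Lond. Math. Soc. \textbf{51} (2019), 459--465.

\bibitem{NW} S.-H. Ng and X. Wang, \emph{On Hopf algebras of dimension $p^n$ in characteristic $p$}, arXiv:2308.10471.

\bibitem{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem{Rad76} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

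\bibitem{Rad77} D. E. Radford, \emph{Operators on Hopf algebras}, Amer. J. Math. \textbf{99} (1977), 139--158.

\bibitem{WW} L. Wang and X. Wang, \emph{Classification of pointed Hopf algebras of dimension $p^2$ over any algebraically closed field}, Algebr. Represent. Theory \textbf{17} (2014), 1267--1276.

\bibitem{Zhu} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices (1994), no. 1, 53--59.

\end{thebibliography}
\end{document}
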